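# Sampling and Persistent Cycles in Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fictitious play converges in zero-sum games, and it still converges when payoffs are subject to random shocks. Kaniovski and Young (1995) showed that in 2×2 games it also converges when each player best replies to a large random sample of past play. We show that their theorem does not extend to zero-sum games. On an open set of 3×3 zero-sum games with a unique equilibrium, and for every sufficiently large sample size, the process approaches a cycle with positive probability. On an open set of symmetric 5×5 zero-sum games, it converges with probability zero.

## 1 Introduction

Zero-sum games are the main setting in which simple learning rules are known to find mixed equilibria. As an example, consider an inspector (Player 1) and a firm (Player 2). The firm either complies (action 0) or violates one of two rules. The inspector either stays away (action 0) or audits one of the rules. The fine for a detected violation is 1. The cost of an audit and the gain from a violation are both close to a small number $\epsilon$, so audits and violations are rare in equilibrium. Each audit also has a small spillover, of order $s$, on the other rule (Table 1).

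**Table 1: Player 1's Payoffs in the Inspection Game, up to Terms of Order $\epsilon$**

| | comply | violate 1 | violate 2 |
|---|---|---|---|
| stay away | $0$ | $0$ | $0$ |
| audit 1 | $0$ | $1$ | $s$ |
| audit 2 | $0$ | $-(1-\delta)s$ | $1$ |

If each new pair of players best replies to the entire record of past play, the empirical frequencies converge to the equilibrium (Robinson, 1951). The players' behavior does not converge, as they keep switching between pure actions. Random payoff shocks remove this defect: in every zero-sum game, both the frequencies and the choice probabilities then converge (Hofbauer and Sandholm, 2002).

**Learning from samples.** Another natural source of randomness is that each player sees only $k$ past cases. Kaniovski and Young (1995) proved that in 2×2 games, when samples are large, this process converges almost surely to a point near a stable Nash equilibrium. To our knowledge, it has remained open whether their result holds for general zero-sum games. A positive answer seems likely at first, because the error in a large sample is nearly Gaussian and so resembles a payoff shock.

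**Stable cycles.** Our main result (Theorem 1) gives a negative answer. It holds for an open set of 3×3 games around an inspection game of the above form, and for all large $k$. With positive probability, the frequencies approach a periodic orbit. The orbit has diameter of order $k^{-1/2}$, so the frequencies stay near the equilibrium. However, the choice probabilities oscillate forever, with an amplitude that does not vanish as $k$ grows.

The reason is that the variance of the sampling error depends on the state. Near the equilibrium, the process rotates quickly and almost conserves an energy function. Averaging over the past drains this energy, and with payoff shocks this is the only slow effect. With sampling there is a second effect of the same order. When violations become more frequent, the estimated return to auditing becomes more variable, and more inspectors draw a sample that justifies an audit. This effect can add energy, and it is strong when the actions involved are rare.

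**Stability of the stationary state.** The cycle cannot be found by linearizing. Theorem 2 shows that in almost every zero-sum game with a completely mixed equilibrium, the stationary state is asymptotically stable for large $k$. Thus "positive probability" in Theorem 1 cannot be improved to "probability one." Symmetric games behave differently. Theorem 3 gives an open set of symmetric zero-sum games with five actions in which convergence has probability zero.

**Structure.** Section 2 reviews earlier work, and Section 3 sets up the model. Section 4 derives the form of the dynamics for large samples. Section 5 constructs the cycles, Section 6 studies the stationary state, and Section 7 concludes. The longer proofs are in the appendix.

## 2 Related Literature

**Perturbed fictitious play.** Fudenberg and Kreps (1993) used payoff shocks to obtain convergence of behavior to mixed equilibria. Kaniovski and Young (1995) and Benaïm and Hirsch (1999) analyzed general 2×2 games. The results for zero-sum games (Hofbauer and Sandholm, 2002; Hofbauer and Hopkins, 2005) rely on choice probabilities being the gradient of a convex function of the payoffs. Sampling lacks this property. The classic examples of cycling, such as that of Shapley (1964), are not zero-sum. Moon (2026) shows that ordinary fictitious play can fail to converge to a point in zero-sum games. By Robinson's theorem this requires multiple equilibria, whereas our games have only one.

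**Sampling dynamics.** The mean dynamics of our process are the sampling best response dynamics of Sandholm (2001) and Oyama, Sandholm, and Tercieux (2015), who used them to select among strict equilibria. Their stationary states are sampling equilibria (Osborne and Rubinstein, 2003; see also Salant and Cherry, 2020). Aurell and Karreskog (2020) study a recency-weighted process, and prove concentration near mixed equilibria within 2×2 blocks of actions.

Osawa (2026) combines sampling with logit choice. He shows that actions with more variable estimated payoffs earn a "variance premium," and he derives a limit model for equilibria at the scale $k^{-1/2}$. We work at the same scale, and our results come from the dynamic effect of such a premium.

**Methods.** Conserved energies in bimatrix games are studied by Hofbauer (1996). We obtain periodic orbits by the classical perturbation method of Poincaré and Melnikov (see Sanders, Verhulst, and Murdock, 2007).

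## 3 Model

### 3.1 Zero-Sum Games

Each player has actions $0,1,\dots,d$. A mixed action is a point of $\Delta=\{x\in\mathbb R^d_+:\sum_i x_i\le1\}$, with $x_0=1-\sum_{i\ge1}x_i$. Action $i\geq 1$ is the unit vector $e_i$, and action 0 is $e_0=0$.

A zero-sum game is *completely mixed* if it has a unique equilibrium $(x^*,y^*)$ and this equilibrium is interior. Equivalently, Player 1's payoff is
$$u(x,y)=u^*+(x-x^*)^\top B\,(y-y^*),$$
with $B$ an invertible $d\times d$ matrix and $x^*,y^*$ interior. These games form an open set of payoff matrices, with coordinates $(u^*,B,x^*,y^*)$.

For $z\in\mathbb R^d$, let $M(z)=\max(0,z_1,\dots,z_d)$. Let $b(z)\in\Delta$ be a best reply when action $i$ earns $z_i$ more than action 0, so that $b(z)\cdot z=M(z)$. The tie-breaking rule $b$ is arbitrary unless stated otherwise.

### 3.2 Learning Process

The initial history contains each action of each player at least once. In each period, each player independently draws $k$ of the opponent's past actions, uniformly and with replacement, and best replies to this sample. Let $(x_t,y_t)$ be the empirical frequencies after $t$ periods. We call this process *fictitious play with sampling*.

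Let $N\in\mathbb Z^d$ count actions $1,\dots,d$ in a sample of size $k$ from $y$. Player 1's choice probabilities are
$$w_1(y)=\mathbb E\,b\big(B(N-ky^*)\big).$$
Every object defined for Player 1 has a counterpart for Player 2, obtained by replacing $(B,x^*,y^*)$ with $(-B^\top,y^*,x^*)$. The *sampling dynamics* are
$$\dot x=w_1(y)-x,\qquad \dot y=w_2(x)-y.\tag{3.1}$$
Sampling without replacement changes the choice probabilities by $O(1/t)$, and so has the same mean dynamics.

The process is a stochastic approximation of the polynomial system (3.1), with steps $1/t$ and bounded noise. We use three standard results.

**Fact 1.**

1. Almost surely, the limit set of the process is nonempty, compact, and invariant under (3.1) (Benaïm, 1999, Proposition 4.2 and Theorem 5.7).
2. Suppose that every finite continuation of every history has positive probability. Then, for each attractor of (3.1), the limit set lies in that attractor with positive probability (Benaïm, 1999, Theorem 7.3).
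3. The process converges with probability zero to an interior stationary state whose Jacobian has an eigenvalue with positive real part (Pemantle, 1990, Theorem 1).

Pemantle's noise condition holds because, near an interior stationary state, every action has probability bounded away from zero. The hypothesis of part 2 holds for large $k$, locally uniformly in the game. Indeed, by the central limit theorem every action is the unique best reply to some sample, and every sample has positive probability after every history.

## 4 Dynamics with Large Samples

Throughout, limits and $O(\cdot)$ estimates for smooth functions hold uniformly on compact sets, together with the derivatives of any fixed order.

### 4.1 Energy and Variance Terms

We measure the state by the rescaled payoff advantages
$$p=\sqrt k\,B(y-y^*),\qquad q=-\sqrt k\,B^\top(x-x^*).$$
For $j=0,\dots,d$, let $a_j=B(e_j-y^*)$. Let $Z$ be a centered Gaussian vector with covariance $\Sigma=\sum_{j=0}^d y_j^*a_ja_j^\top$. Define a function $V_1$ and a vector field $\psi_1$ by
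$$V_1(p)=\mathbb E M(p+Z)-x^*\cdot p,\qquad \psi_{1,j}(p)=\tfrac12a_j^\top\nabla^2V_1(p)\,a_j-\tfrac12a_0^\top\nabla^2V_1(p)\,a_0 .$$
The function $V_1$ has a positive definite Hessian, and it tends to infinity because $x^*$ is interior. Let $p^\circ$ be its unique critical point, and let $K_1=\nabla^2V_1(p^\circ)$. Player 2's counterparts are $V_2,\psi_2,q^\circ,K_2$.

**Definition 1.** A game is *nonlattice* if, for all distinct $i,l\in\{0,\dots,d\}$, each of the vectors $B^\top(e_i-e_l)$ and $B(e_i-e_l)$ has two coordinates with an irrational ratio.

We allow the game to vary with $k$. This is what makes our results uniform over open sets.

**Proposition 1.** *There are polynomials $V_{i,k}$ and $\psi_{i,k}$ such that (3.1) is equivalent to*
$$\dot p=\sqrt k\,B\nabla V_{2,k}(q)+\psi_{2,k}(q)-p,\qquad \dot q=-\sqrt k\,B^\top\nabla V_{1,k}(p)+\psi_{1,k}(p)-q.\tag{4.1}$$
*Let $k\to\infty$ along a sequence of games that converges to a completely mixed game $G$. Then:*

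1. *$V_{i,k}\to V_i$, $\psi_{i,k}=O(1)$, and $w_1(y)-x^*\to\nabla V_1(p)$.*
2. *If $G$ is nonlattice, then $\psi_{i,k}\to\psi_i$.*

*Sketch of Proof.* Differentiate the expected maximal payoff against a sample with respect to the share of action $j$. The result is the payoff of the current best reply against $j$, plus the gain from reoptimizing after one more observation of $j$. This gain arises only near ties, which have probability of order $k^{-1/2}$, and it produces $\psi$. See Appendix A.1 for the full argument. ∎

Thus (4.1) is approximately the vector field $\sqrt k\,X+Y$, where
$$X=\big(B\nabla V_2(q),\,-B^\top\nabla V_1(p)\big),\qquad Y=\big(\psi_2(q)-p,\ \psi_1(p)-q\big).$$
The fast field $X$ conserves the *energy* $H=V_1(p)+V_2(q)$. In the slow field $Y$, the terms $-p$ and $-q$ act as friction. The terms $\psi_i$ reflect the dependence of the sample's variance on the state.

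### 4.2 Uniqueness of the Stationary State

**Proposition 2.** *Along any sequence as in Proposition 1, the stationary state is eventually unique, and its coordinates converge to $(p^\circ,q^\circ)$.*

*Proof.* A stationary state exists by Brouwer's theorem. At any such state, the vector $B(N-ky^*)/\sqrt k$ has mean $p$ and bounded variance, and $x$ is the expected best reply to it. Hence $x\cdot p\ge M(p)-O(1)$. Similarly, $y\cdot q\ge M(q)-O(1)$. Since $(x-x^*)\cdot p+(y-y^*)\cdot q=0$, adding these inequalities gives
$$[M(p)-x^*\cdot p]+[M(q)-y^*\cdot q]\le O(1).$$
As $x^*$ and $y^*$ are interior, $(p,q)$ is bounded. On bounded sets, the right side of (4.1) divided by $\sqrt k$ converges to $X$. The only zero of $X$ is $(p^\circ,q^\circ)$, and it is nondegenerate. The inverse function theorem completes the proof. ∎

### 4.3 Games with Rare Actions

The functions $V_i$ and $\psi_i$ simplify when $x^*=y^*=(\epsilon,\dots,\epsilon)$ and $\epsilon$ is small. Let $\bar\Phi$ be the standard normal tail probability, and define $\tau$ by $\bar\Phi(\tau)=\epsilon$. Put
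$$L=\frac{\tau^2}2,\qquad \lambda=\frac{\sqrt\epsilon}{\tau},\qquad g(r)=\frac{\bar\Phi(\tau-r/\tau)}{\epsilon}-1,\qquad f(r)=e^r-1 .$$
As $\epsilon\to0$, we have $L\sim\log(1/\epsilon)$. We also have $g\to f$, because $g(0)=0$ and $g'(r)=(1+o(1))e^{r-r^2/(2\tau^2)}$. Define
$$P_i=\frac{p_i+\tau\sqrt{\Sigma_{ii}}}{\lambda},\qquad \hat V_1(P)=\frac{V_1(p)}{\epsilon\lambda},\qquad \hat\psi_1(P)=\frac{\psi_1(p)}{\lambda},$$
and define $Q,\hat V_2,\hat\psi_2$ analogously. Let $\nu_i$ be the Euclidean norm of row $i$ of $B$.

**Lemma 1.** *Let $B$ range over a compact set of invertible matrices. There is $c>0$ such that, as $\epsilon\to0$,*
$$\partial_i\hat V_1=g(P_i/\nu_i)+O(\epsilon^c),\qquad \hat\psi_{1,j}=L\sum_i\frac{B_{ij}^2}{\nu_i}\,g'(P_i/\nu_i)+O(\epsilon^c).$$

The proof is in Appendix A.2. The factor $L$ shows that the variance term can be made arbitrarily strong relative to the friction. The lemma also implies that $p^\circ$ corresponds to $P=o(1)$, and hence that
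$$(\lambda/\epsilon)K_1\to\operatorname{diag}(1/\nu_i).\tag{4.2}$$

## 5 Stable Cycles

### 5.1 Balanced Orbits

In this section $d=2$. Consider a smooth family of periodic orbits $\Gamma_E\subset\{H=E\}$ of the fast field $X$. Let $\gamma(E)$ be the time average of $\nabla H\cdot Y$ along $\Gamma_E$. This is the net rate at which the slow field adds energy.

**Definition 2.** The orbit $\Gamma_{E_0}$ is *balanced* if:

1. its two Floquet multipliers within the level set of $H$ are not real; and
2. $\gamma(E_0)=0$ and $-4<\gamma'(E_0)<0$.

**Proposition 3.** *Let $G$ be a nonlattice game with a balanced orbit $\Gamma_{E_0}$. Let $k\to\infty$ along a sequence of games converging to $G$. Then (4.1) eventually has an asymptotically stable periodic orbit, and these orbits converge to $\Gamma_{E_0}$.*

*Sketch of Proof.* The condition $\gamma'<0$ pulls the energy toward $E_0$. The divergence of (4.1) is exactly $-4$, so contraction at the rate $4+\gamma'>0$ is left for the two remaining transverse directions. They share it equally, because their multipliers are complex conjugates. Appendix A.3 gives the details. ∎

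**Proposition 4.** *There is a nonlattice, completely mixed 3×3 game with a balanced orbit.*

*Sketch of Proof.* We use the game of Table 1, with $s$ of order $1/L$. By Lemma 1, each of the two rules generates a Lotka–Volterra oscillator, and the spillovers couple the oscillators weakly. They lock at a phase difference $\phi$ that increases with the energy. The variance term adds energy at a relative rate proportional to $\sin\phi$, and friction removes it at a constant relative rate. We choose the parameters so that the two cancel slightly beyond $\phi=\pi/2$, where $\sin\phi$ is slowly decreasing. Appendix A.4 gives the construction. ∎

### 5.2 Main Result

**Theorem 1.** *There are a nonempty open set $\mathcal O$ of completely mixed 3×3 zero-sum games, an integer $k_0$, and a constant $c>0$ with the following properties. For every game in $\mathcal O$, every $k\ge k_0$, and every tie-breaking rule:*

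1. *The sampling dynamics have an asymptotically stable periodic orbit $\Gamma$. The values of $w_1$ along $\Gamma$ form a set of diameter at least $c$.*
2. *With positive probability, the limit set of fictitious play with sampling is $\Gamma$. On this event, neither the frequencies nor the choice probabilities converge.*

*Proof.* Take $G$ and $\Gamma_{E_0}$ from Proposition 4. The coordinate $p$ is not constant along $\Gamma_{E_0}$, since otherwise $\nabla V_2(q)=0$ and $q$ would be constant too. The map $\nabla V_1$ is injective, so its values along $\Gamma_{E_0}$ have positive diameter. Call this diameter $2c$.

If part 1 failed for every neighborhood $\mathcal O$ of $G$ and every $k_0$, it would fail along a sequence of games converging to $G$ with $k\to\infty$. This contradicts Propositions 1 and 3.

By Fact 1, with positive probability the limit set is a nonempty invariant subset of $\Gamma$. The only such subset is $\Gamma$ itself. ∎

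**Remark 1.** Completely mixed games are square, so 3×3 is the smallest size not covered by Kaniovski and Young. Adding strictly dominated actions, whose shares decay exponentially, extends part 1 to open sets of $m\times n$ games for all $m,n\ge3$. The orbit is hyperbolic, so for each $k$ it also survives sufficiently small trembles.

## 6 Stability of the Stationary State

### 6.1 Generic Games

**Theorem 2.** *In almost every completely mixed zero-sum game, and for all large $k$, the unique stationary state is asymptotically stable. In particular, fictitious play with sampling converges to it with positive probability.*

*Proof.* By Propositions 1 and 2, the Jacobian of (4.1) at the stationary state is
$$-I+\sqrt k\begin{pmatrix}0&F_k\\ \tilde F_k&0\end{pmatrix},\qquad F_k\to BK_2,\quad \tilde F_k\to-B^\top K_1 .$$
Its eigenvalues are $-1\pm\sqrt{k\beta}$, where $\beta$ ranges over the eigenvalues of $F_k\tilde F_k$. The matrix $\Omega=BK_2B^\top K_1$ is a product of two positive definite matrices, so its eigenvalues are positive. If they are also simple, then every $\beta$ is real and negative for large $k$. All eigenvalues of the Jacobian then have real part $-1$, and Fact 1 gives the last claim.

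It remains to show that $\Omega$ has simple eigenvalues almost everywhere. Its discriminant is real analytic in $(B,x^*,y^*)$. The parameter space has two components, distinguished by the sign of $\det B$, so one example in each suffices.

Let $B=I+sS$, where $S$ is the adjacency matrix of a path, which has a zero diagonal and simple eigenvalues. By (4.2), as $\epsilon\to0$, the matrix $(\lambda/\epsilon)^2\Omega$ converges to $I+2sS+O(s^2)$. This limit has simple eigenvalues for small $s>0$. Changing the sign of one row of $B$ conjugates the limit and moves $B$ to the other component. ∎

In almost every game of $\mathcal O$, therefore, convergence and cycling both have positive probability when $k$ is large.

### 6.2 Symmetric Games

A completely mixed zero-sum game is symmetric iff $u^*=0$, $x^*=y^*$, and $B^\top=-B$. Its number of actions is then odd. We assume that both players use the same tie-breaking rule, and we drop the player index.

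Symmetric games also admit a *one-population* process, in which each new agent samples from a single common history. Its mean dynamics are $\dot x=w(x)-x$, which is the restriction of (3.1) to the invariant diagonal $x=y$. Fact 1 applies to this process as well.

**Theorem 3.** *Within the symmetric 5×5 zero-sum games, there are a nonempty open set of completely mixed games and an integer $k_0$ with the following property. For every game in the set and every $k\ge k_0$, fictitious play with sampling converges with probability zero, both with one population and with two.*

*Sketch of Proof.* With one population, the variance term shifts the real parts of the eigenvalues directly. If four rare actions form a transitive tournament, one real part is approximately $L/(3\sqrt2)-1$, which is positive for small $\epsilon$. See Appendix A.5. ∎

With one population, five actions are necessary.

**Proposition 5.** *Consider a completely mixed symmetric 3×3 zero-sum game. Suppose that ties are broken by a priority order drawn independently of the sample. For all large $k$, the one-population process converges almost surely.*

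*Proof.* Fix a sample of size $k-1$ and a priority order. Let $\sigma(j)$ be the action chosen when an observation of $j$ is added to the sample. Differentiating the multinomial distribution gives
$$\operatorname{tr}w'(x)=k\Big(\sum_{j=0}^2\Pr(\sigma(j)=j)-1\Big).$$
Adding an observation of $i$ and adding one of $j$ both change the advantage of $i$ over $j$ by $u(e_i,e_j)$. So $\sigma(i)=i$ and $\sigma(j)=j$ cannot both hold for $i\ne j$. Hence the trace is nonpositive, and the dynamics have divergence at most $-2$. This rules out periodic orbits and homoclinic loops.

For large $k$, the stationary state is unique. The determinant of its Jacobian is positive, because $\det(BK)>0$, so the state is asymptotically stable. By the Poincaré–Bendixson theorem it attracts every trajectory. It is therefore the only nonempty compact invariant set, and Fact 1 applies. ∎

## 7 Conclusion

Sampling error cannot be treated as a payoff shock in zero-sum games, however large the samples are. Its dependence on the state has the same order as the force that produces convergence, and it can sustain cycles in an open set of games.

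Our examples are obtained by taking limits, and we have not tried to make $\epsilon$ or $k_0$ moderate. We leave open how common cycles are when no action is rare. We also leave open whether they arise when agents sample payoffs instead of actions.

## A Appendix

### A.1 Proof of Proposition 1 (Large-Sample Form)

We treat Player 1. Let $U_k=B(N-ky^*)$. This is a sum of $k$ independent vectors, each equal to $a_j$ with probability $y_j$. Let
$$r_a(z)=M(z+a)-M(z)-a\cdot b(z).$$
With $y=y^*+B^{-1}p/\sqrt k$, define the polynomials
$$V_{1,k}(p)=\frac{\sqrt k}{k+1}\,\mathbb EM(U_{k+1})-x^*\cdot p,\qquad \psi_{1,k,j}(p)=\sqrt k\,\mathbb E\big[r_{a_j}(U_k)-r_{a_0}(U_k)\big].$$

**Step 1: an exact identity.** We have
$$\partial_{y_j}\mathbb EM(U_{k+1})=(k+1)\,\mathbb E[M(U_k+a_j)-M(U_k+a_0)].$$
Since $a_j-a_0=Be_j$ and $\nabla_y=\sqrt kB^\top\nabla_p$, it follows that
$$B^\top\nabla V_{1,k}=B^\top(w_1-x^*)+k^{-1/2}\psi_{1,k}.\tag{A.1}$$
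Substituting this in $\dot q=-\sqrt kB^\top(w_1-x^*)-q$ gives (4.1).

**Step 2: bounds.** Write $\xi=(n-ky^*)/\sqrt k$ for a value $n$ of $N$. At $p=0$, Stirling's formula bounds $\Pr(N=n)$ by $Ck^{-d/2}e^{-c|\xi|^2}$. Here and below, the constants are uniform along the sequence of games.

Moving to a bounded *complex* $p$ multiplies this weight by $\prod_{j=0}^d(y_j/y_j^*)^{n_j}$, where $n_0=k-\sum_{j\ge1}n_j$. The modulus of this factor is at most $e^{C(1+|\xi|)}$. So the Gaussian bound persists, with different constants.

The function $r_a$ is bounded. It vanishes unless at least two actions are within a fixed distance of the maximal payoff. A near tie between two actions confines a nonzero linear form of $n$ to a bounded interval, so it has total weight $O(k^{-1/2})$. A near tie among three actions confines two independent forms, so it has total weight $O(k^{-1})$.

Thus $V_{1,k}$ and $\psi_{1,k}$ are uniformly bounded on bounded complex sets. By Cauchy's estimates and Montel's theorem, their derivatives are bounded too, and it suffices to prove convergence pointwise for real $p$. The central limit theorem gives $V_{1,k}\to V_1$. Together with (A.1), this proves part 1.

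**Step 3: the limit of $\psi_{1,k}$.** Fix $a=a_j$ and a pair $i<l$, and put $\alpha=a\cdot(e_i-e_l)$. Suppose that $i$ and $l$ are the only actions near the maximum. Then $r_a(z)=\chi(z\cdot(e_i-e_l))$, where
$$\chi(r)=(r+\alpha)^+-r^+-\alpha\mathbf 1_{r>0}\qquad(r\ne0).$$
The value at $r=0$ depends on the tie-breaking rule but lies in $[0,|\alpha|]$. The argument below gives the same limit for both extreme values. The function $\chi$ has bounded support, bounded variation, and integral $\alpha^2/2$.

By Step 2, up to an error of $O(k^{-1/2})$, the quantity $\sqrt k\,\mathbb Er_a(U_k)$ is the sum over pairs $i<l$ of
$$\sqrt k\,\mathbb E\big[\chi(U_k\cdot(e_i-e_l))\,;\ i\text{ beats every action other than }i,l\big].\tag{A.2}$$
The Gaussian bound allows us to restrict attention to bounded $\xi$. There, by the multinomial local limit theorem, $k^{d/2}\Pr(N=n)$ is uniformly close to the normal density of $\xi$ under which $B\xi$ is distributed as $p+Z$.

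The argument of $\chi$ is $\ell\cdot n$ plus a constant, where $\ell=B^\top(e_i-e_l)$. After relabeling, $\ell_2/\ell_1$ is irrational in the limit game. Summing $\chi$ over $n_1$ gives an $|\ell_1|$-periodic function of $\ell_2n_2+\dots+\ell_dn_d$. This function has bounded variation over a period, and its mean is $\alpha^2/(2|\ell_1|)$.

Fix $\eta>0$. By Weyl's theorem and Koksma's inequality (Kuipers and Niederreiter, 1974), there is $J$ such that its average over any $J$ consecutive values of $n_2$ is within $\eta$ of the mean. Since $J$ is fixed, this holds for all games close enough to the limit.

On each such block the density is asymptotically constant. The event in (A.2) is also constant, except on blocks near a triple tie, whose total weight is $O(k^{-1})$. What remains is a Riemann sum over $(n_2,\dots,n_d)$.

Letting $k\to\infty$ and then $\eta\to0$ shows that (A.2) converges to $\frac12\alpha^2m_{il}(p)$. Here $m_{il}(p)$ is the density at zero of $(p+Z)\cdot(e_i-e_l)$, multiplied by the conditional probability that $i$ and $l$ are the best actions. Finally, differentiating $\nabla V_1=\mathbb Eb(p+Z)-x^*$ gives
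$$\nabla^2V_1=\sum_{i<l}m_{il}\,(e_i-e_l)(e_i-e_l)^\top .$$
Hence $\sqrt k\,\mathbb Er_a(U_k)\to\frac12a^\top\nabla^2V_1\,a$, which proves part 2. ∎

### A.2 Proof of Lemma 1 (Rare Actions)

We have $\Sigma=\epsilon BB^\top+O(\epsilon^2)$. So $\sigma_i^2:=\Sigma_{ii}=\epsilon\nu_i^2(1+O(\epsilon))$, and all correlations between coordinates of $Z$ are at most some $\varrho\in(0,1)$.

Write $M(z)=\sum_iz_i^+-M_0(z)$. Then $0\le M_0\le\sum_iz_i^+$, and $M_0$ vanishes unless two coordinates are positive. Without $M_0$, the derivative $\partial_i\hat V_1$ would equal
$$\epsilon^{-1}\bar\Phi(\tau-\lambda P_i/\sigma_i)-1=g(P_i/\nu_i)+O(\epsilon).$$

Let $P$ be bounded. If $p_i+Z_i$ and $p_l+Z_l$ are both positive, then $Z_i/\sigma_i+Z_l/\sigma_l\ge2\tau-O(1/\tau)$. This event has probability at most $\epsilon^{2/(1+\varrho)-o(1)}$. Also, $M_0(p+Z)=O(\sqrt\epsilon+|Z|)$. Differentiating the Gaussian density with respect to $P$ inserts a polynomial in $Z/\sqrt\epsilon$ with bounded coefficients.

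Choose $c>0$ with $1+2c<2/(1+\varrho)$. Hölder's inequality gives $\mathbb EM_0(p+Z)=O(\epsilon^{3/2+2c})$, together with its derivatives in $P$. The contribution of this term to $\hat V_1$ is $O(\tau\epsilon^{2c})$, which proves the first formula.

For the second formula, note that
$$\hat\psi_{1,j}=L\big(a_j^\top\nabla^2\hat V_1a_j-a_0^\top\nabla^2\hat V_1a_0\big),$$
with $a_j=Be_j+O(\epsilon)$ and $a_0=O(\epsilon)$. The claim follows because $L\tau\epsilon^{2c}=O(\epsilon^c)$. ∎

### A.3 Proof of Proposition 3 (Persistence of Balanced Orbits)

Let $\mu=k^{-1/2}$. After rescaling time, (4.1) has the vector field $X_k+\mu Y_k$, whose divergence is $-4\mu$. The field $X_k$ conserves $H_k=V_{1,k}+V_{2,k}$. By Proposition 1, $(X_k,Y_k,H_k)\to(X,Y,H)$.

Take a three-dimensional section transverse to $\Gamma_{E_0}$. Use coordinates $(E,\xi)$ on it, where $E=H_k$ and $\xi\in\mathbb R^2$. The return map has the form
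$$(E,\xi)\mapsto\big(E+\mu\,\mathcal E_k(E,\xi),\ \Xi_k(E,\xi)\big),$$
where $\mathcal E_k$ is the integral of $\nabla H_k\cdot Y_k$ up to the first return.

The pair $(\mathcal E_k,\Xi_k)$ converges to a pair $(\mathcal E,\Xi)$, where $\Xi(E,\cdot)$ is the return map of $X$ within a level set. The orbit $\Gamma_E$ gives a fixed point $\xi(E)$ of this map. If $\Theta(E)$ is its period, then $\mathcal E(E,\xi(E))=\Theta(E)\gamma(E)$.

The matrix $\Xi_\xi$ has nonreal eigenvalues, so $I-\Xi_\xi$ is invertible. At $E_0$ we obtain
$$\mathcal E_E+\mathcal E_\xi(I-\Xi_\xi)^{-1}\Xi_E=\Theta\gamma'(E_0)\ne0.$$
Hence $(E_0,\xi(E_0))$ is a nondegenerate solution of $\mathcal E=0$, $\Xi=\xi$. For large $k$ there is a nearby solution of $\mathcal E_k=0$, $\Xi_k=\xi$, and it gives a periodic orbit.

This orbit has a real multiplier $m\to1$ and a nonreal pair $\zeta,\bar\zeta$. Taking a Schur complement in the characteristic equation gives
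$$m-1=\mu\big[\partial_E\mathcal E_k+\partial_\xi\mathcal E_k\,(mI-\partial_\xi\Xi_k)^{-1}\partial_E\Xi_k\big]=\mu\Theta\gamma'(E_0)+o(\mu).$$
Liouville's formula gives $m|\zeta|^2=e^{-4\mu(\Theta+o(1))}$. Therefore
$$|\zeta|^2=1-\mu\Theta\,\big(4+\gamma'(E_0)\big)+o(\mu).$$
Since $-4<\gamma'(E_0)<0$, all three multipliers lie inside the unit circle for large $k$. ∎

### A.4 Proof of Proposition 4 (Existence of a Balanced Orbit)

**Step 1: a single oscillator.** Consider the planar system
$$\dot P=f(Q),\qquad \dot Q=-f(P).$$
It conserves $h=F(P)+F(Q)$, where $F(r)=e^r-1-r$. Parametrize the orbit of energy $h>0$ by an angle $\theta$ with $\dot\theta=\omega(h)$. Write $\langle\cdot\rangle$ for the average along an orbit, and define
$$R(h,\phi)=\big\langle f(P(\theta))\,f(Q(\theta+\phi))\big\rangle,\qquad D(h)=\langle Pf(P)+Qf(Q)\rangle .$$
The solution is analytic in $a=\sqrt{2h}$ near zero, and $a$ and $-a$ describe the same orbit. So $\omega$, $R$, and $D$ are analytic in $h$ at zero. We claim that
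$$\omega=1-\tfrac h6+O(h^2),\qquad D=2h+O(h^2),\qquad R=-h\sin\phi+O(h^2),\tag{A.3}$$
$$R(h,\phi)+R(h,-\phi)=\tfrac{h^2}3(\cos\phi-\cos2\phi)+O(h^3).\tag{A.4}$$

The substitution $F(P)=r^2/2$ gives $dP/dr=1-r/3+r^2/12+O(r^3)$. So the orbit encloses the area $2\pi h+\pi h^2/6+O(h^3)$. The derivative of the area is the period, which yields the formula for $\omega$.

Solving the system to second order, with a suitable origin for $\theta$, gives
$$P=a\sin\theta+a^2\big(-\tfrac14-\tfrac1{12}\cos2\theta+\tfrac16\sin2\theta\big)+O(a^3),$$
$$Q=a\cos\theta+a^2\big(-\tfrac14+\tfrac1{12}\cos2\theta+\tfrac16\sin2\theta\big)+O(a^3).$$
The leading terms give the rest of (A.3).

For (A.4), write $R=-\omega^2\langle Q_\theta(\theta)P_\theta(\theta+\phi)\rangle$, and let its even part in $\phi$ be $\sum_{m\ge1}\alpha_m\cos m\phi$. The terms with $m\ge3$ contribute $O(a^6)$. The second harmonics give
$$\alpha_2=-4a^4\cdot\tfrac12\big(\tfrac1{36}-\tfrac1{144}\big)+O(a^6)=-\tfrac{h^2}6+O(h^3).$$
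Moreover, $R(h,0)=\langle f(P)\dot P\rangle=0$. Hence $\alpha_1=h^2/6+O(h^3)$, and (A.4) follows.

**Step 2: choice of parameters.** For $\delta,\kappa>0$, define
$$T(h,\phi)=R(h,\phi)+(1-\delta)R(h,-\phi),\qquad \gamma_0(h,\phi)=-4\kappa R(h,\phi)-2D(h).$$
Put $h=3\delta\rho$. By (A.3) and (A.4), as $\delta\to0$,
$$\frac{T}{3\delta^2\rho}\to\rho(\cos\phi-\cos2\phi)-\sin\phi,\qquad \frac{\gamma_0}{6\delta}\to2\rho(\kappa\sin\phi-1).$$
The first limit vanishes at $(\rho,\phi)=(1,\pi/2)$. Its partial derivatives there are $1$ in $\rho$ and $-1$ in $\phi$. So its zero set is locally a curve $\phi=\phi_0(\rho)$ with $\phi_0'(1)=1$.

Fix $\rho_0>1$ close to 1, and set $\kappa=1/\sin\phi_0(\rho_0)$. Along the curve, the second limit vanishes at $\rho_0$. Its derivative there is $2\rho_0\phi_0'(\rho_0)\cot\phi_0(\rho_0)$, which lies in $(-4,0)$ when $\rho_0$ is close enough to 1.

Now fix a sufficiently small rational $\delta>0$, and put $E=2h=6\delta\rho$. By the implicit function theorem, there are $h_0>0$ and a smooth function $\phi(h)$, defined near $h_0$, such that:

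- (i) $T(h,\phi(h))=0$, $T_\phi(h,\phi(h))<0$, and $\omega'(h)<0$;
- (ii) $\gamma_0(h,\phi(h))$ vanishes at $h_0$, and its derivative there with respect to $E$ lies in $(-4,0)$.

**Step 3: the game.** Let
$$x^*=y^*=(\epsilon,\epsilon),\qquad B=I+sS,\qquad S=\begin{pmatrix}0&1\\-(1-\delta)&0\end{pmatrix},\qquad s=\frac\kappa L.$$
We let $\epsilon\to0$ through values for which $s$ is irrational. Each ratio in Definition 1 is a nonconstant fractional linear function of $s$ with rational coefficients. So these games are nonlattice.

We have $\nu_i=1+O(s^2)$ and $\epsilon^c=o(s^2)$. Applying $g$ coordinatewise, Lemma 1 gives
$$\nabla\hat V_1=g(P)+O(s^2),\qquad \hat\psi_1=Lg'(P)+O(s),\tag{A.5}$$
and likewise for Player 2.

Definition 2 is unaffected by affine changes of coordinates, by a positive rescaling of $X$, and by an increasing affine transformation of $H$. We may therefore take the fast system to be
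$$\dot P=B\nabla\hat V_2(Q),\qquad \dot Q=-B^\top\nabla\hat V_1(P).\tag{A.6}$$
Its energy is $H=\hat V_1+\hat V_2$, normalized to vanish at the origin. The slow field is $Y=(\hat\psi_2(Q)-P,\ \hat\psi_1(P)-Q)$ plus a constant vector.

**Step 4: the periodic orbits.** Let $(h_i,\theta_i)$ be energy and angle coordinates for the oscillator $\dot P_i=g(Q_i)$, $\dot Q_i=-g(P_i)$. Take $\theta_i=0$ on the half-line $P_i=0<Q_i$, and let $\omega_\epsilon$ be the frequency. Near $h_i=h_0$, these objects converge to their counterparts for $f$.

By (A.5), we have $H=h_1+h_2+O(s^2)$ and $\dot\theta_i=\omega_\epsilon(h_i)+O(s)$. We also have
$$\dot h_1=s\big[g(P_1)g(Q_2)+(1-\delta)g(Q_1)g(P_2)\big]+O(s^2).$$
On the level set $H=2h$, take the section $\theta_1=0$, with coordinates $\eta=h_1-h$ and $\phi=\theta_2$. The return map is
$$\eta\mapsto\eta+s\big(\mathcal T(h,\eta,\phi)+o(1)\big),\qquad \phi\mapsto\phi+2\pi\Big(\frac{\omega_\epsilon(h-\eta)}{\omega_\epsilon(h+\eta)}-1\Big)+O(s).$$
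Here $\mathcal T$ integrates the bracket above, with $f$ in place of $g$, along the uncoupled flow for one period of the first oscillator. In particular, $\mathcal T(h,0,\phi)=2\pi T(h,\phi)/\omega(h)$.

Divide the first fixed-point equation by $s$, and let $\epsilon\to0$. By (i), the limit system has the nondegenerate solution $\eta=0$, $\phi=\phi(h)$. So for small $\epsilon$, system (A.6) has a smooth family of periodic orbits $\Gamma_E$ for $E$ near $2h_0$. They converge, smoothly in $E$, to the uncoupled orbits with $h_1=h_2=E/2$ and phase difference $\phi(E/2)$.

At the fixed point, the derivative of the return map is
$$\begin{pmatrix}1+O(s)&s\,\big(2\pi T_\phi/\omega+o(1)\big)\\[2pt] -4\pi\omega'/\omega+o(1)&1+O(s)\end{pmatrix}.$$
By (i), the product of the off-diagonal entries is negative and of exact order $s$. The discriminant is therefore negative, so the multipliers are not real.

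**Step 5: the energy balance.** Now average along $\Gamma_E$. Since $B$ is invertible, (A.6) gives $\langle\nabla\hat V_1\rangle=\langle\nabla\hat V_2\rangle=0$. So the constant part of $Y$ does not contribute, and by (A.5),
$$\gamma(E)=L\langle\nabla\hat V_1\cdot g'(Q)\rangle+L\langle\nabla\hat V_2\cdot g'(P)\rangle-\langle P\cdot\nabla\hat V_1+Q\cdot\nabla\hat V_2\rangle+O(s).$$
System (A.6) gives the exact identities
$$\nabla\hat V_2=\dot P-sS\nabla\hat V_2,\qquad \nabla\hat V_1=-\dot Q-sS^\top\nabla\hat V_1 .$$
The products $g'(P)\cdot\dot P$ and $g'(Q)\cdot\dot Q$ are time derivatives, so they average to zero. Since $Ls=\kappa$, the first two terms of $\gamma$ sum to
$$-\kappa\big\langle\nabla\hat V_1^\top S\,g'(Q)\big\rangle-\kappa\big\langle g'(P)^\top S\,\nabla\hat V_2\big\rangle .$$
Let $\epsilon\to0$, using $g'\to f+1$ and $\langle f(P_i)\rangle=\langle f(Q_i)\rangle=0$. With $h=E/2$ and $\phi=\phi(h)$, we obtain, smoothly in $E$,
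$$\gamma(E)\to-2\kappa\big[R(h,\phi)-(1-\delta)R(h,-\phi)\big]-2D(h)=\gamma_0(h,\phi).$$
The last equality uses $T(h,\phi)=0$. By (ii), for small $\epsilon$ the function $\gamma$ has a zero near $2h_0$ at which $-4<\gamma'<0$. The corresponding orbit is balanced. ∎

### A.5 Proof of Theorem 3 (Symmetric Games)

**Step 1: a criterion for instability.** Let $G$ be a nonlattice symmetric game. Suppose that $BK$ has a simple eigenvalue whose eigenvector $v$ satisfies
$$\operatorname{Re}\big(\bar v^\top K\psi'(p^\circ)\,v\big)>\bar v^\top Kv,\tag{A.7}$$
where $\psi'$ is the Jacobian of $\psi$. Let $k\to\infty$ along symmetric games converging to $G$.

By Proposition 2, the stationary state is eventually unique and interior. By symmetry, it lies on the diagonal $p=q$. The one-population Jacobian at this state is
$$\sqrt k\,B_kK_{(k)}+\psi_k'-I.$$
Here $B_k\to B$ is antisymmetric, $K_{(k)}=\nabla^2V_k\to K$ is symmetric, and $\psi_k'\to\psi'(p^\circ)$.

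Since the eigenvalue of $BK$ is simple, this Jacobian has an eigenvalue $\zeta_k$ with an eigenvector $v_k\to v$. Multiply the eigenvalue equation by $\bar v_k^\top K_{(k)}$. The matrix $K_{(k)}B_kK_{(k)}$ is real and antisymmetric, so the term of order $\sqrt k$ is purely imaginary. Hence
$$\operatorname{Re}\zeta_k\to\frac{\operatorname{Re}\big(\bar v^\top K\psi'(p^\circ)v\big)}{\bar v^\top Kv}-1>0 .$$
The diagonal is invariant, so $\zeta_k$ is also an eigenvalue of the two-population Jacobian.

The sequence was arbitrary. So for all symmetric games near $G$ and all large $k$, the stationary state is unique and linearly unstable. By parts 1 and 3 of Fact 1, convergence has probability zero.

**Step 2: a game satisfying the criterion.** Let $d=4$, $x^*=y^*=(\epsilon,\epsilon,\epsilon,\epsilon)$, and $B_{ij}=\operatorname{sign}(j-i)/\sqrt3$. All rows of $B$ have norm 1. By Lemma 1, as $\epsilon\to0$,
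$$(\lambda/\epsilon)K\to I,\qquad L^{-1}\psi'(p^\circ)\to W:=\tfrac13(\mathbf 1\mathbf 1^\top-I).$$
For each $z$ with $z^4=-1$, the vector $\frac12(1,z,z^2,z^3)$ is an eigenvector of $B$ with eigenvalue $(z+z^2+z^3)/\sqrt3$. These four eigenvalues are $\pm\mathrm i(\sqrt2\pm1)/\sqrt3$, so they are distinct and nonzero. For $z=e^{\mathrm i\pi/4}$, the unit eigenvector $v$ satisfies
$$\bar v^\top Wv=\frac13\Big(\frac{4+2\sqrt2}{4}-1\Big)=\frac1{3\sqrt2}.$$
Thus $BK$ has a simple eigenvalue for which the ratio of the two sides of (A.7) is $(1+o(1))L/(3\sqrt2)$. Fix $\epsilon$ so small that this ratio exceeds 1.

Both the simplicity of the eigenvalue and (A.7) survive small changes in $B$, and almost every antisymmetric 4×4 matrix is nonlattice. A small perturbation of $B$ therefore gives a game to which Step 1 applies. ∎
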